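# A short proof that Selmer sections are determined by their reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porowski proved two theorems about a noncuspidal Selmer section of a hyperbolic curve over a number field. The section is determined by its reductions on a set of places of density one, and after a finite extension of the ground field it reduces to cusps only on a set of density zero. We give a short proof of the first theorem that does not use the second. Its arithmetic inputs are Chebotarev's theorem and Weil's theorem on Frobenius eigenvalues. We also give a short proof of the second theorem, which shows that the field extension is unnecessary.

## 1. Introduction

Let $K$ be a number field and $G=\operatorname{Gal}(\bar K/K)$. Let $X$ be a hyperbolic curve over $K$ with smooth compactification $C$. A *section* is a continuous splitting of
$$1\to\Delta\to\Pi\to G\to1,\qquad \Delta=\pi_1(X_{\bar K}),\quad \Pi=\pi_1(X).$$
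Sections are *conjugate* if they are conjugate under $\Delta$. All places are nonarchimedean, and density may be read as natural or Dirichlet density.

A section is *cuspidal* if its image lies in a decomposition group of a cusp, that is, of a point of $C\setminus X$. A section $s$ is *Selmer* if, for every place $v$, its restriction to a decomposition group at $v$ is cuspidal or comes from a point of $X(K_v)$. It then determines points $s_v\in C(K_v)$.

Write $\bar s_v$ for the reduction of $s_v$ in a fixed proper model of $C$. Let $\Omega_s$ be the set of $v$ for which $\bar s_v$ is the reduction of a cusp. The choice of model affects only finitely many places.

**Theorem A.** *Let $s,t_1,\dots,t_n$ be Selmer sections, with $s$ noncuspidal. Suppose that $\bar s_v\in\{\bar t_{1,v},\dots,\bar t_{n,v}\}$ for all $v$ in a set of upper density one. Then $s$ is conjugate to some $t_i$.*

**Theorem B.** *If $s$ is a noncuspidal Selmer section, then $\Omega_s$ has density zero.*

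### Previous results

Theorem A is the main theorem of Porowski [P2, Theorem 1.1], in its stronger form [P2, Corollary 5.7]. He deduces it from [P2, Theorem 1.2], which says that the preimage of $\Omega_s$ in some finite extension of $K$ has density zero. Stix [Sti, Theorem B] had proved Theorem B for birationally liftable sections.

The proof in [P2] uses cuspidally central quotients, admissible fundamental groups of degenerating curves, and the Khare–Rajan theorem on ramified primes. It also uses the local–global principle for conjugacy of sections [P1]. That principle rests on Serre's adelic homothety theorem and an induction through prosolvable quotients.

For $n=1$, Porowski [P3, Theorem 1.5 and §7] has since weakened the density hypothesis to "strongly positive density", using combinatorial anabelian geometry and resolution of nonsingularities. We do not reprove that later refinement.

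### What is new

1. Our proof of Theorem A (§§2–4) uses none of the tools just listed, and it does not use Theorem B. We attach to $s$ a family $\tilde s$ of local points on the compactified universal cover. Jacobians of finite covers suffice to show that the reductions determine $\tilde s$ up to $\Delta$. A noncuspidal section is then recovered as the stabilizer of $\tilde s$. This observation replaces the local–global principle, and the same family detects cuspidal sections.

2. Theorem B removes the field extension from [P2, Theorem 1.2] and the birational hypothesis from Stix's theorem. To my knowledge this statement is new. The proof (§5) uses an explicit family of double covers and a single Frobenius element.

### Sources of the ideas

Passing to the limit over finite covers is the standard method of Nakamura and Tamagawa; see [Sti]. Lemma 2 is due to Serre [Se1]. Lemma 3 is essentially the case of abelian varieties in [P2, Theorem 3.3], and its use of Chebotarev's theorem goes back to Stoll [Sto, §3] and [P1, §2]. Both lemmas are proved in full below.

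The family in §5 is the Kodaira–Parshin construction. Detecting cusps through Frobenius eigenvalues of a degenerating family is the idea of [Sti] and [P2]. Lemma 7 combines Serre's use of analytic null sets [Se2] with a variant of Deligne's remark that purity forces homotheties into the algebraic monodromy group.

### Standard facts used

For a place $w$ of $\bar K$ above $v$, let $G_w\subset G$ be its decomposition group. Let $q_v$ be the size of the residue field of $v$, and let $\mu$ be the Haar probability measure on $G$.

* **Chebotarev.** If $Y\subset G$ is open, closed and stable under conjugation, the places with Frobenius in $Y$ have density $\mu(Y)$. Hence, if $S$ has upper density one, the union of the $G_w$ with $w$ above $S$ is dense in $G$.
* **Weil.** If an abelian variety has good reduction at $v\nmid\ell$, the eigenvalues of arithmetic Frobenius on its $\ell$-adic Tate module are algebraic, with all complex absolute values equal to $q_v^{1/2}$.
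* **Lie theory** [Se3, Part II, Ch. V]. Closed subgroups of $\mathrm{GL}_r(\mathbb Q_\ell)$ are $\ell$-adic Lie groups. A continuous homomorphism of $\ell$-adic Lie groups is analytic, and its differential determines it near the identity.

The preimage of a set of upper density one in a finite extension of $K$ again has upper density one. All group cohomology is continuous.

## 2. Selmer sections as points of the universal cover

Let $\tilde X\to X$ be the universal pro-étale cover, with group $\Pi$. Throughout, $N$ runs through a decreasing sequence of open subgroups of $\Delta$ that are normal in $\Pi$ and have trivial intersection. Let $C_N$ be the smooth compactification of the $\bar K$-curve $\tilde X/N$. Since $X$ is hyperbolic, we may assume that every $C_N$ has positive genus.

Put $\tilde C=\varprojlim C_N$, and write $x_N$ for the image in $C_N$ of a point $x$ of $\tilde C$. The *cusps* of $C_N$ and $\tilde C$ are the points above $C\setminus X$. They are defined over $\bar K$.

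For a place $w$ of $\bar K$ above $v$, let $\bar K_w=\bar K\cdot K_v$ be the corresponding algebraic closure of $K_v$. Each $g\in G$ induces an isomorphism $\bar K_w\to\bar K_{gw}$. An element of $\Pi$ above $g$ therefore maps $\tilde C(\bar K_w)$ to $\tilde C(\bar K_{gw})$, where points are taken over $\bar K$. Thus $\Pi$ acts on
$$\mathcal P=\prod_w\tilde C(\bar K_w).$$
The subgroup $\Delta$ acts on each factor separately, and it acts freely on the points that are not cusps.

Decomposition groups are stabilizers of points, so the definitions of §1 read as follows.

* A section $s$ is cuspidal if and only if $s(G)$ fixes a cusp of $\tilde C$.
* A section $s$ is Selmer if and only if, for every $w$, the group $s(G_w)$ fixes a point of $\tilde C(\bar K_w)$. Such a point lies above $s_v$.

We recall the usual link with Kummer theory. Fix a section $s$ and a subgroup $N$. The action of $s(G)$ descends $C_N$ to a curve over $K$. Let $J$ be its Jacobian, and let
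$$T=\prod_\ell T_\ell J=\pi_1(C_N)^{\mathrm{ab}}.$$
This is a quotient of $N$, and $G$ acts on it by conjugation through $s$. If $t$ is a section with $t\equiv s\pmod N$, the image $c(g)\in T$ of $t(g)s(g)^{-1}$ is a cocycle. Denote its class by $[t,s]\in H^1(G,T)$.

**Lemma 1.** *In this situation, suppose that $s(G_w)$ fixes $x\in\tilde C(\bar K_w)$ and $t(G_w)$ fixes $y\in\tilde C(\bar K_w)$. Then the restriction of $[t,s]$ to $G_w$ is the Kummer class of $[x_N-y_N]\in J(K_v)$. If this restriction is zero, then $x_N=y_N$.*

*Proof.* The sections $s$ and $t$ act in the same way on $C_N$, so $x_N$ and $y_N$ are $K_v$-rational. Let $\tilde J\to J$ be the inverse limit of the multiplication maps of $J$. Over $\bar K_w$, the maximal abelian étale cover of $C_N$ is the pullback of $\tilde J$ along $z\mapsto[z-x_N]$. Choose this identification so that $x$ maps to $0\in\tilde J$.

For $g\in G_w$, the element $s(g)$ then acts by the usual Galois action, and $t(g)$ acts by the Galois action followed by translation by $c(g)$. So the image $y'\in\tilde J$ of $y$ satisfies $c(g)=y'-gy'$. This is a Kummer cocycle of $[x_N-y_N]$.

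The kernel of the Kummer map is $\bigcap_m mJ(K_v)$, which is zero because $J(K_v)$ is profinite. The last assertion follows, since $C_N$ has positive genus. ∎

Let $s$ be Selmer. Lemma 1, with $t=s$ and all $N$, shows that $s(G_w)$ has a *unique* fixed point $\tilde s_w\in\tilde C(\bar K_w)$. Put
$$\tilde s=(\tilde s_w)_w\in\mathcal P.$$
Uniqueness has three consequences.

* **(U1)** We have $s(g)\tilde s_w=\tilde s_{gw}$ for all $g\in G$, since $gG_wg^{-1}=G_{gw}$. That is, $s(G)$ fixes $\tilde s$.
* **(U2)** For $\delta\in\Delta$, the family attached to $\delta s\delta^{-1}$ is $\delta\tilde s$.
* **(U3)** Replacing $K$ by a finite extension does not change $\tilde s$.

## 3. Two lemmas on Tate modules

In this section $J$ is any abelian variety over $K$, and $T=\prod_\ell T_\ell J$.

**Lemma 2** (Serre). *Let $V=T_\ell J\otimes\mathbb Q$, and let $\Gamma$ be the image of $G$ in $\mathrm{GL}(V)$. Then $H^1(\Gamma,V)=0$.*

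*Proof.* Let $a\colon\Gamma\to V$ be a cocycle, and let $F\in\Gamma$ be a Frobenius element at a place $v\nmid\ell$ of good reduction. Since $F-1$ is invertible, we may subtract a coboundary and assume that $a(F)=0$. Then $a(F\gamma F^{-1})=Fa(\gamma)$ for all $\gamma\in\Gamma$.

The map $\gamma\mapsto(a(\gamma),\gamma)$ is a continuous homomorphism $\Gamma\to V\rtimes\Gamma$, so it is analytic. The differential $da\colon\operatorname{Lie}\Gamma\to V$ satisfies
$$da\circ\operatorname{Ad}F=F\circ da.$$
The eigenvalues of $F$ have absolute value $q_v^{1/2}$. Those of $\operatorname{Ad}F$ are ratios of these, so they have absolute value $1$. Hence $da=0$.

Our homomorphism therefore agrees with $\gamma\mapsto(0,\gamma)$ on an open subgroup, and $a$ vanishes there. By restriction and corestriction, the class of $a$ is zero. ∎

**Lemma 3.** *Let $c_1,\dots,c_m\in H^1(G,T)$, and let $S$ be a set of places of good reduction of upper density one. Suppose that for each $v\in S$ and each $w$ above $v$, some $c_j$ restricts on $G_w$ to the Kummer class of a point of $J(K_v)$ that reduces to $0$. Then some $c_j$ is zero.*

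*Proof.* Suppose not. For each $j$, choose a prime $\ell_j$ at which $c_j$ has a nonzero component. Put $T_j=T_{\ell_j}J$, and let $a_j\colon G\to T_j$ be a cocycle representing that component. Remove from $S$ the places dividing $\prod_j\ell_j$. At a place of residue characteristic $p$, the kernel of reduction is a pro-$p$ group. Therefore:

$(*)$ For each $w$ above $S$, some $a_j$ is a coboundary on $G_w$.

If the class of $a_j$ is torsion, then $a_j(g)=(g-1)u$ for some $u\in T_j\otimes\mathbb Q$ with $u\notin T_j$. Such an $a_j$ cannot occur in $(*)$. Indeed, if $a_j(g)=(g-1)u'$ on $G_w$ with $u'\in T_j$, then Frobenius fixes $u-u'\ne0$, contrary to Weil's theorem. So we may discard these $a_j$ and assume that $(*)$ holds with all classes of infinite order.

The sets $\{g\in G: a_j(g)\in(g-1)T_j\}$ are closed, because $T_j$ is compact. By $(*)$ and Chebotarev's theorem, they cover $G$.

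Let $H\subset G$ be the subgroup acting trivially on all the $T_j$. The restrictions $a_j|_H$ are homomorphisms, and their kernels cover $H$. One kernel has positive Haar measure in $H$, hence finite index. Since $T_j$ is torsion-free, $a_j|_H=0$ for this $j$.

Let $H'\supset H$ be the subgroup acting trivially on this $T_j$. The group $H'/H$ embeds in $\prod_{\ell_k\neq\ell_j}\mathrm{GL}(T_k)$, so it has an open subgroup of order prime to $\ell_j$. Hence the homomorphism $a_j|_{H'}$ also vanishes.

Thus $a_j$ factors through the image of $G$ in $\mathrm{GL}(T_j)$. By Lemma 2 it is a coboundary with values in $T_j\otimes\mathbb Q$. Its class is therefore torsion, a contradiction. ∎

## 4. Proof of Theorem A

**Proposition 4.** *Let $s,t_1,\dots,t_n$ be Selmer sections, possibly cuspidal. Suppose that $\bar s_v\in\{\bar t_{1,v},\dots,\bar t_{n,v}\}$ for all $v$ in a set of upper density one. Then $\tilde s=\delta\tilde t_i$ for some $i$ and some $\delta\in\Delta$.*

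*Proof.* Put
$$E_N=\{(i,\delta):(\tilde s_w)_N=(\delta\tilde t_{i,w})_N\text{ for all }w\}\subset\{1,\dots,n\}\times\Delta.$$
Membership depends only on $i$ and $\delta N$, so the $E_N$ are closed. They decrease with $N$. By compactness it suffices to show that each is nonempty.

Fix $N$. By (U3), we may replace $K$ by a finite extension. So assume that $s(G)$ centralizes $\Delta/N$ and that $t_i\equiv s\pmod N$ for all $i$. Then $\delta t_i\delta^{-1}\equiv s\pmod N$ for every $\delta\in\Delta$. Take $J$ and $T$ as in §2. Letting $\delta$ run over representatives of $\Delta/N$, we get finitely many classes
$$c_{i,\delta}=[\delta t_i\delta^{-1},s]\in H^1(G,T).$$
By Lemma 1 and (U2), the restriction of $c_{i,\delta}$ to $G_w$ is the Kummer class of
$$P_{i,\delta,w}=\big[(\tilde s_w)_N-(\delta\tilde t_{i,w})_N\big]\in J(K_v).$$

Away from finitely many places, $C_N\to C$ extends to a map of smooth proper models that is the quotient by $\Delta/N$. In particular, $\Delta/N$ is transitive on its geometric fibres. If $\bar s_v=\bar t_{i,v}$ at one of the remaining places, then $(\tilde s_w)_N$ and $(\delta\tilde t_{i,w})_N$ have the same reduction for some $\delta$. For that $\delta$, the point $P_{i,\delta,w}$ reduces to $0$.

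By Lemma 3, some $c_{i,\delta}$ is zero. Lemma 1, applied at every $w$, gives $(i,\delta)\in E_N$. ∎

**Corollary 5.** *If $s$ is Selmer and $\Omega_s$ has upper density one, then $s$ is cuspidal.*

*Proof.* Over a finite extension of $K$, all cusps of $X$ are rational, and we can choose a cuspidal section $t_i$ at each of them. Each $t_i$ fixes a cusp $y_i$ of $\tilde C$, so $\tilde t_{i,w}=y_i$ for all $w$. By Proposition 4 over this extension and (U3), there is a cusp $y$ of $\tilde C$ with $\tilde s_w=y$ for all $w$.

Now apply (U1) over the original field. For every $g\in G$,
$$s(g)y=s(g)\tilde s_w=\tilde s_{gw}=y.$$
So $s$ is cuspidal. ∎

**Proof of Theorem A.** By Proposition 4 and (U2), some conjugate $t$ of some $t_i$ satisfies $\tilde t=\tilde s$. By Corollary 5, some coordinate $\tilde s_w$ is not a cusp. For $g\in G$, the element $t(g)^{-1}s(g)$ lies in $\Delta$ and fixes $\tilde s$, by (U1). It therefore fixes $\tilde s_w$, so it is trivial. Hence $s=t$. ∎

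## 5. Proof of Theorem B

We may assume that $X$ has cusps. We may also assume that $C$ has positive genus, by replacing $X$ with the cover whose fundamental group is $Ns(G)$. This does not change $\tilde C$ or the action of $s(G)$ on it, and it changes $\Omega_s$ only by a finite set. Fix a prime $\ell$.

**Lemma 6.** *There are a continuous representation $\rho\colon\Pi\to\mathrm{GL}_r(\mathbb Q_\ell)$ and an integer $d\ge1$ with the following properties.*

*(a) If $\pi\in\Pi$ fixes a cusp of $\tilde C$, then $\det(1-\rho(\pi)^d)=0$.*

*(b) For all but finitely many $v\notin\Omega_s$, and any Frobenius element $F_w\in G_w$ above $v$, the eigenvalues of $\rho(s(F_w))$ are algebraic, with all complex absolute values equal to $q_v^{-1/2}$.*

*Proof.* We first work over $\bar K$ and fix a cusp $x$. Let $\varphi\colon B\to C$ be the connected étale cover with group $\pi_1(C)^{\mathrm{ab}}/2$. Its degree is even, and $\varphi^*$ vanishes on $H^1(C,\mathbb Z/2)$. Consider the divisor
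$$R=\operatorname{graph}(\varphi)+B\times\{x\}\quad\text{on }B\times C.$$
The three Künneth components of its class in $H^2(B\times C,\mathbb Z/2)$ are given by $2$, $\deg\varphi$ and $\varphi^*$, so they all vanish. By the Kummer sequence, $\mathcal O(R)\cong\mathcal M^{\otimes2}$ for a line bundle $\mathcal M$.

Choose $b_0\in\varphi^{-1}(x)$. The line bundle $\mathcal L=\mathcal M|_{\{b_0\}\times C}(-x)$ has trivial square. After tensoring $\mathcal M$, if necessary, with the pullback of a line bundle of order two on $C$, we may assume that $\mathcal L$ is nontrivial.

Let $W=\operatorname{Spec}(\mathcal O\oplus\mathcal M^{-1})$ be the resulting double cover of $B\times C$ branched along $R$. It is proper and flat over $B$. The fibre $W_b$ is a double cover of $C$ with branch divisor $\varphi(b)+x$. It is smooth if $\varphi(b)\ne x$, and otherwise its only singularity is one node. The normalization of $W_{b_0}$ is the connected étale double cover defined by $\mathcal L$. So the dual graph of $W_{b_0}$ is a loop.

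Take the disjoint union, over all cusps $x$, of the composites $W\to B\to C_{\bar K}$. Descend it to a finite extension $K'$ of $K$, and compose with the étale map $C_{K'}\to C$. We obtain a proper flat family $f\colon\mathcal W\to C$ of possibly disconnected nodal curves. It is smooth over $X$, and the dual graph of its geometric fibre over each cusp contains a loop. Let $\rho$ be the representation of $\Pi$ on the geometric generic stalk $V$ of $R^1f_*\mathbb Q_\ell$.

(a) Let $D\subset\Pi$ be the stabilizer of a cusp of $\tilde C$ above $x\in C(\bar K)$. For a proper flat family of nodal curves, the specialization map
$$H^1(\mathcal W_x,\mathbb Q_\ell)\to V$$
is injective and equivariant for the decomposition group [SGA7, Exp. XV, §3]. Its source contains the first cohomology of the dual graph. This subspace is nonzero, and $D$ acts on it through a finite group. There are finitely many conjugacy classes of subgroups $D$, so we can take $d$ to be a common multiple of the orders of these finite groups.

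(b) Spread out the smooth proper family over $X$. For all but finitely many $v\notin\Omega_s$, the point $s_v$ is an integral point of $X$, and the fibre $\mathcal W_{s_v}$ has good reduction. The representation $\rho\circ s|_{G_w}$ is the geometric $H^1$ of that fibre, which is dual to the rational Tate module of its Jacobian. Weil's theorem applies when $v\nmid\ell$. ∎

**Lemma 7.** *Let $\Gamma\subset\mathrm{GL}_r(\mathbb Q_\ell)$ be a compact subgroup. Suppose that some $F\in\Gamma$ has algebraic eigenvalues, with all complex absolute values less than $1$. Then, for every $d\ge1$, the zero set of $Q(\gamma)=\det(1-\gamma^d)$ has Haar measure zero in $\Gamma$.*

*Proof.* The function $Q$ is analytic on the Lie group $\Gamma$. A nonzero convergent power series on a ball in $\mathbb Q_\ell^k$ vanishes only on a null set, by Strassmann's theorem and Fubini's theorem. So if the zero set of $Q$ has positive measure, it contains a coset $\gamma U$ of an open subgroup.

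Choose $m\ge1$ with $F^m\in U$. Then $Q(\gamma F^{mk})=0$ for all $k\ge1$. Embed in $\mathbb C$ the field generated over $\mathbb Q$ by the entries of $\gamma$ and $F$. In the complex topology $F^{mk}\to0$, so
$$Q(\gamma F^{mk})\to Q(0)=1.$$
This is a contradiction. ∎

**Proof of Theorem B.** By Corollary 5, infinitely many places lie outside $\Omega_s$. By Lemma 6(b), the group $\Gamma=\rho(s(G))$ satisfies the hypothesis of Lemma 7. Lemma 6(a) then shows that
$$Z=\{g\in G: s(g)\text{ fixes a cusp of }\tilde C\}$$
has measure zero.

Let $Z_N$ be the set of $g\in G$ such that $s(g)$ fixes a cusp of $C_N$. These sets are open, closed and stable under conjugation, and they decrease with $N$. Their intersection is $Z$, because an inverse limit of nonempty finite sets is nonempty. Hence $\mu(Z_N)\to0$.

Fix $N$, and descend $C_N$ to $K$ using $s$. At all but finitely many places, distinct cusps of $C_N$ have distinct reductions, and these reductions are exactly the points above the reductions of the cusps of $C$. So for all but finitely many $v\in\Omega_s$, the $K_v$-point $(\tilde s_w)_N$ has the same reduction as exactly one cusp of $C_N$. By uniqueness, $s(G_w)$ fixes this cusp, and so $G_w\subset Z_N$.

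By Chebotarev's theorem, the upper density of $\Omega_s$ is at most $\mu(Z_N)$. Since this holds for every $N$, the set $\Omega_s$ has density zero. ∎

## References

[P1] W. Porowski, *Locally conjugate Galois sections*, J. Reine Angew. Math. 815 (2024), 41–70.

[P2] W. Porowski, *On reductions of Selmer sections*, arXiv:2509.15660 (2025).

[P3] W. Porowski, *Families of curves separating points*, arXiv:2607.27746 (2026).

[Se1] J.-P. Serre, *Sur les groupes de congruence des variétés abéliennes*, I and II, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 3–20, and 35 (1971), 731–737.

[Se2] J.-P. Serre, *Quelques applications du théorème de densité de Chebotarev*, Publ. Math. IHÉS 54 (1981), 323–401.

[Se3] J.-P. Serre, *Lie Algebras and Lie Groups*, Lecture Notes in Math. 1500, Springer, 1992.

[SGA7] P. Deligne and N. Katz, *Groupes de monodromie en géométrie algébrique II*, Lecture Notes in Math. 340, Springer, 1973.

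[Sti] J. Stix, *On the birational section conjecture with local conditions*, Invent. Math. 199 (2015), 239–265.

[Sto] M. Stoll, *Finite descent obstructions and rational points on curves*, Algebra Number Theory 1 (2007), 349–391.
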